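\documentclass[letterpaper]{article}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question*}{Question}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\unm}{^{\mathrm{unm}}}

\title{\bf A short proof of Engheta's theorem on three cubics whose unmixed part contains a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Engheta proved that if $J$ is an ideal generated by three cubic forms in a polynomial ring $R$ over a field, and the unmixed part of $J$ contains a quadric, then $\pd(R/J)\le 4$. We give a short proof which uses no multiplicities, no classification of ideals and no computation of links. It rests on the fact that $\pd(R/L)\le 3$ for every unmixed ideal $L$ of height two which contains a quadric and a cubic without common factor. The same fact removes the hypothesis on the multiplicity from Engheta's companion theorem about links.
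\end{abstract}

\section{Introduction}

In what follows $k$ is a field of any characteristic, $R=k[X_1,\ldots,X_n]$ with $n$ arbitrary, and ideals of $R$ are homogeneous. The theorem we reprove arose from the following problem \cite[Problem 3.14]{peeva}.

\begin{question*}[Stillman]
Do the number and the degrees of the generators of an ideal $J\subset R$ suffice to bound $\pd(R/J)$, however large $n$ may be?
\end{question*}

Ananyan and Hochster \cite{ah} showed that they do, but sharp bounds are known in few cases. For three quadrics the sharp bound is 4, by work of Eisenbud and Huneke (see \cite{en1}). For three cubics, Engheta \cite{en2} obtained the bound 36, and Mantero and McCullough \cite{mm} the sharp bound 5. Both papers rely on the following result \cite[Theorem 16]{en1}, which we state for degrees at most three.

\begin{thm*}[Engheta]
Suppose that $J\subset R$ is generated by three forms of degree at most three, and that there is a quadric in the unmixed part of $J$. Then $\pd(R/J)\le 4$.
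\end{thm*}

The only earlier proof we know is the original one. It sorts the unmixed part by its multiplicity, classifies the unmixed ideals of height two and multiplicity 2, and goes through five types of primary decomposition in multiplicity 3, with many subcases and explicitly computed links. Some further configurations of three linear primes were supplied in \cite[Section 3]{mm}.

We keep Engheta's idea of bounding the projective dimension of a link, and replace the case analysis by one statement.

\begin{thm*}
If $L\subset R$ is unmixed of height two and contains a quadric $q$ and a cubic prime to $q$, then $\pd(R/L)\le 3$.
\end{thm*}

The proof looks at the factorization of $q$ rather than at the components of $L$. If $q$ factors, then $R/L$ has a filtration by at most three complete intersections, of heights 2, 3 and 2. If $q$ is irreducible, then the ideal $L/(q)$ of $R/(q)$ is either principal or isomorphic to an ideal defined in at most four variables.

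Both arguments have sources in the study of space curves on quadrics. The filtration is the one that Hartshorne and Schlesinger \cite[Section 2]{hs} attach to a curve in a double plane; see also \cite{cgn}, and see \cite[Section 5]{ha2} and \cite{dn} for a pair of planes. The class group of a quadric cone is classical \cite[Exercise II.6.5]{ha1}, and links defined in few variables are used in \cite[Section 2]{mm}. In $\mathbb P^3$ the bound $\pd(R/L)\le 3$ is automatic. What we add is that these tools give it in any number of variables, the key point being a degree count which forces the middle piece of the filtration to be a complete intersection.

The rest of this section contains standard facts and two reductions. Section~\ref{sec:link} passes from $J$ to a link, and Section~\ref{sec:quadric} proves the second theorem above. Section~\ref{sec:cubics} deduces Engheta's theorem, shows that it fails for quartics, and ends with a strengthening of \cite[Theorem 17]{en1}. No result of \cite{en1}, \cite{en2} or \cite{mm} is used in the proofs, nor is the bound for three quadrics.

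\subsection{Preliminaries}

{\it Notation.}
Quadrics and cubics are nonzero forms of degree two and three. The unmixed part $J\unm$ of a proper ideal $J$ is the intersection of its primary components of height $\hgt J$. We call $L$ \emph{unmixed of height $c$} if all primes in $\Ass(R/L)$ have height $c$. This allows $L=R$; we set $\hgt R=\infty$, $\pd 0=-\infty$ and $\depth 0=\infty$. If $L$ is unmixed of height $c$, then so is $L:N$ for every ideal $N$, because $R/(L:N)$ embeds in a direct sum of copies of $R/L$. Moreover $L:N=L$ when $\hgt N>c$.

We use the Auslander--Buchsbaum formula and the following standard inequalities; for depth see \cite[Proposition 1.2.9]{bh}.

\begin{lemma}[Depth Lemma]\label{lem:depth}
If $0\to M'\to M\to M''\to 0$ is an exact sequence of finitely generated $R$-modules and $P$ is a prime ideal, then
\begin{align*}
\pd M&\le\max\{\pd M',\ \pd M''\},\\
\pd M'&\le\max\{\pd M,\ \pd M''-1\},\\
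\depth M''_P&\ge\min\{\depth M_P,\ \depth M'_P-1\}.
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:linear}
If $N$ is unmixed of height $c+1$ and contains independent linear forms $l_1,\ldots,l_c$, then $N=(l_1,\ldots,l_c,a)$ for a form $a\notin(l_1,\ldots,l_c)$. In particular $\pd(R/N)\le c+1$.
\end{lemma}

\begin{proof}
The image of $N$ in the factorial ring $R/(l_1,\ldots,l_c)$ is unmixed of height one, hence principal. So $N$ is the unit ideal or a complete intersection.
\end{proof}

\begin{remark}[\it Passing to height two]\label{rmk:height}
It suffices to prove Engheta's theorem when $\hgt J=2$. If $\hgt J=3$, the Koszul complex gives $\pd(R/J)=3$. If $\hgt J=1$, write $J=dJ'$, where $d$ is the greatest common divisor of the generators. Either $J$ is principal, or $J'\cong J$ is a proper ideal of height at least two generated by three forms of degree at most two. In the latter case $\pd(R/J)=\pd(R/J')$, and $J'$ itself contains a quadric, so the theorem in heights two and three applies to $J'$.
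\end{remark}

\begin{remark}[\it Extending the field]\label{rmk:field}
The extension $R\subset R\otimes_k\bar k$ is faithfully flat and integral. Hence it preserves projective dimension and regular sequences. It also preserves unmixedness, since the associated primes of an extended ideal contract to associated primes of the original ideal, and contraction preserves height.
\end{remark}

\section{Linkage and the unmixed part}\label{sec:link}

We need nothing from the theory of linkage of Peskine and Szpiro \cite{ps} beyond the name.

\begin{definition*}
Let $I$ be an ideal of height two and let $z_1,z_2\in I$ be a regular sequence of forms. The \emph{link} of $I$ by $z_1,z_2$ is the ideal $(z_1,z_2):I$.
\end{definition*}

A link is unmixed of height two, because $(z_1,z_2)$ is. The next proposition is the part of \cite[Theorem 7]{en1} that we need. We derive it from two textbook facts, valid for an ideal $N$ containing a regular sequence $z_1,z_2$:
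\begin{itemize}
\item[(a)] $\Ext^2_R(R/N,R)\cong\Hom_R(R/N,R/(z_1,z_2))$ \cite[Lemma 1.2.4]{bh};
\item[(b)] if $N$ is generated by three elements, then their Koszul homology satisfies $H_3=H_2=0$ and $H_1\cong\Ext^2_R(R/N,R)$ \cite[Theorem 1.6.16]{bh}.
\end{itemize}

\begin{prop}\label{prop:link}
Let $J$ be an ideal of height two generated by three forms, and let $L$ be a link of $J\unm$. If $\pd(R/L)\le 3$, then $\pd(R/J)\le 4$.
\end{prop}

\begin{proof}
Put $I=J\unm$ and $L=(z_1,z_2):I$. The annihilator of $I/J$ has height at least three, so $\Ext^i_R(I/J,R)=0$ for $i\le 2$. By (b) and (a), the first Koszul homology of the three generators of $J$ is therefore
\[
H_1\cong\Ext^2_R(R/J,R)\cong\Ext^2_R(R/I,R)\cong L/(z_1,z_2).
\]
The sequence $0\to H_1\to R/(z_1,z_2)\to R/L\to 0$ gives $\pd H_1\le 2$. Since $H_3=H_2=0$, the Koszul boundaries $B_1$ have the resolution $0\to R\to R^3\to B_1\to 0$. Hence the cycles $Z_1$, being an extension of $H_1$ by $B_1$, satisfy $\pd Z_1\le 2$. Finally, $0\to Z_1\to R^3\to R\to R/J\to 0$ is exact.
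\end{proof}

\section{Unmixed ideals containing a quadric}\label{sec:quadric}

We start with reducible quadrics. For a curve in a double plane, the ideals $K$, $L:x$ and $(x,b)$ in the next proof define the three schemes $Z\subseteq Y\subseteq P$ of \cite[Proposition 2.1]{hs}, and we obtain the inclusions between them as is done there.

\begin{prop}\label{prop:reducible}
Let $L$ be unmixed of height two, and let $x,y$ be nonzero linear forms with $xy\in L$. If $x$ and $y$ are proportional, assume also that $L$ contains a cubic $p\notin(x)$. Then $\pd(R/L)\le 3$.
\end{prop}

\begin{proof}
Let bars denote images in the polynomial ring $R/(x)$. As $L\not\subseteq(x)$, the ideal $\bar L$ is nonzero. Choose a form $b$ such that $\bar b$ is the greatest common divisor of $\bar L$, and set $K=(L,x):b$. Then $\bar L=\bar b\bar K$, and the elements of $\bar K$ have no common factor. Since $x\in K$, this means that $\hgt K\ge 3$. There are exact sequences
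\begin{gather}
0\longrightarrow R/(L:x)\xrightarrow{\ x\ }R/L\longrightarrow R/(L,x)\longrightarrow 0,\label{eq:one}\\
0\longrightarrow R/K\xrightarrow{\ b\ }R/(L,x)\longrightarrow R/(x,b)\longrightarrow 0.\label{eq:two}
\end{gather}
The ideal $L:x$ is unmixed of height two and contains $y$. By Lemma~\ref{lem:linear}, $L:x=(y,a)$ for a form $a\notin(y)$. Thus $R/(L:x)$ and $R/(x,b)$ have projective dimension at most two, and it remains to prove $\pd(R/K)\le 3$. We may assume $K\ne R$. By Lemma~\ref{lem:linear}, the following two claims finish the proof.

\smallskip
\emph{$K$ is unmixed of height three.}
Let $P$ be a prime of height at least four. Then $\depth(R/L)_P\ge 1$ because $P\notin\Ass(R/L)$, and $\depth(R/(L:x))_P\ge\hgt P-2\ge 2$. So \eqref{eq:one} gives $\depth(R/(L,x))_P\ge 1$. Hence $P$ is not associated to $R/(L,x)$, nor, by \eqref{eq:two}, to $R/K$.

\smallskip
\emph{$K$ contains a linear form independent of $x$.}
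We have $Kb\,(L:x)\subseteq(L,x)(L:x)\subseteq L$. Since $\hgt K\ge 3$, it follows that $b\,(L:x)\subseteq L$, and so
\[
(y,a)=L:x\subseteq K.
\]
If $y$ is independent of $x$, we are done. Otherwise $L\subseteq L:x=(x,a)$, so $\bar a$ divides $\bar b$. Write $\bar p=\bar b\bar c$ with a form $c\in K$. Then $a$ and $c$ lie in $K$ but not in $(x)$, and
\[
\deg a+\deg c\le\deg b+\deg c=3.
\]
Neither is a constant, as $K\neq R$. So one of them is linear.
\end{proof}

For irreducible quadrics we use the divisor class group of a Noetherian normal domain $A$. Recall that the ideals of $A$ which are unmixed of height one are the finite intersections of symbolic powers of height one primes, and that two such ideals are isomorphic if their divisors have the same class. Nagata's theorem \cite[Section 7]{fossum} says that if $0\ne x\in A$ and $A[1/x]$ is factorial, then the minimal primes of $xA$ generate the class group.

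\begin{prop}\label{prop:irreducible}
Let $k$ be algebraically closed, and let $L$ be unmixed of height two. If $L$ contains an irreducible quadric $q$, then $\pd(R/L)\le 3$.
\end{prop}

\begin{proof}
Put $A=R/(q)$ and $M=L/(q)$, an unmixed ideal of height one in $A$. It suffices to show $\pd_R M\le 2$, for then $0\to(q)\to L\to M\to 0$ gives $\pd L\le 2$.

Choose coordinates such that the coordinate point of the variable $y$ is a smooth point of the projective quadric $q=0$, with tangent hyperplane $x=0$. After rescaling, the only term of $q$ involving $y$ is $xy$. Absorbing the other multiples of $x$ into $y$, we get
\[
q=xy-Q,
\]
where $Q$ is a quadratic form in the remaining variables, and $Q\neq0$ since $q$ is irreducible. This works in every characteristic. The singular locus of the hypersurface $A$ lies in $x=y=Q=0$, which has codimension two in $\operatorname{Spec}A$, so $A$ is normal. Eliminating $y$ shows that $A[1/x]$ is a localization of a polynomial ring. By Nagata's theorem, the class group of $A$ is generated by the minimal primes of $xA=(x,Q)A$.

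If $Q$ is irreducible, then $xA$ is prime and the class group is trivial. So $M\cong A$ and $\pd_R M=1$.

Otherwise $Q=uv$ with linear forms $u,v$, and the minimal primes of $xA$ are $(x,u)A$ and $(x,v)A$, which may coincide. The divisor of $M$ is equivalent to an integer combination of these primes. Adding a multiple of the divisor of $x$ makes the coefficients positive, so $M$ is isomorphic to an intersection of their symbolic powers.

Now $R$ is a polynomial ring over $R_0=k[x,y,u,v]$, which has three or four variables. Both primes are extended from $A_0=R_0/(q)$, and symbolic powers and finite intersections commute with adjoining variables. Hence $M\cong M_0\otimes_{R_0}R$ for a homogeneous ideal $M_0\subset A_0$ which is unmixed of height one. The ring $A_0$ is Cohen--Macaulay of dimension at least two, so $\depth(A_0/M_0)\ge 1$ and $\depth M_0\ge 2$. Therefore $\pd_R M=\pd_{R_0}M_0\le 4-2=2$.
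\end{proof}

\begin{thm}\label{thm:key}
If $L$ is unmixed of height two and contains a quadric $q$ and a cubic prime to $q$, then $\pd(R/L)\le 3$.
\end{thm}

\begin{proof}
By Remark~\ref{rmk:field} we may take $k$ algebraically closed. Apply Proposition~\ref{prop:reducible} if $q$ factors, and Proposition~\ref{prop:irreducible} if it does not.
\end{proof}

\section{The bound for three cubics}\label{sec:cubics}

\begin{thm}[Engheta]\label{thm:main}
Suppose that $J\subset R$ is generated by three forms of degree at most three, and that $J\unm$ contains a quadric $q$. Then $\pd(R/J)\le 4$.
\end{thm}

\begin{proof}
By Remark~\ref{rmk:height} we may assume $\hgt J=2$. The degree three part $J_3$ of $J$ generates an ideal with the same radical as $J$. So for each of the at most two irreducible factors of $q$, its multiples in $J_3$ form a proper subspace. No vector space is the union of two proper subspaces, so some $p\in J_3$ is prime to $q$. The link $L=(q,p):J\unm$ is unmixed of height two and contains $q$ and $p$. Thus $\pd(R/L)\le 3$ by Theorem~\ref{thm:key}, and $\pd(R/J)\le 4$ by Proposition~\ref{prop:link}.
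\end{proof}

The degree of $p$ matters only when $q$ is a square over $\bar k$. For every other $q$, the same proof gives $\pd(R/J)\le 4$ for an ideal $J$ of height two generated by three forms of arbitrary degrees. The bound 4 is attained by cubics \cite[Section 4]{en1}, and when $q$ is a square it already fails for quartics.

\begin{example*}
In $R=k[x,s,t,u,v,w]$ put $c=su^2+tv^2$ and
\[
J=(w^2x^2,\ s^4,\ s^2t^2+xc).
\]
The only prime of height two containing $J$ is $(x,s)$, so $x^2\in J\unm$. After inverting $w$, the ideal $J$ agrees with $J_0=(x^2,s^4,s^2t^2+xc)$. Modulo $x$, the relations between the last two generators are the multiples of $(-t^2,s^2)$, which gives $J_0:x=(x,s^4,s^2t^2,s^2c)$. Hence $J_0:xs^2=(x,s^2,t^2,c)$. This ideal does not contain $st$, but it contains $st\,(x,s,t,u^2,v^2)$. So the prime $(x,s,t,u,v)$ is associated to $J_0$, hence to $J$, and $\pd(R/J)\ge 5$.
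\end{example*}

Theorem~\ref{thm:key} applies just as well when the quadric lies in a link. The following was proved in \cite[Theorem 17]{en1} under the additional hypothesis that $R/J$ has multiplicity at most 5, and is quoted in that form in \cite[Theorem 2.4]{mm}.

\begin{thm}
Let $J$ be an ideal of height two generated by three forms, and let $L$ be the link of $J\unm$ by two cubics $p_1,p_2$. If $L$ contains a quadric $q$, then $\pd(R/J)\le 4$.
\end{thm}

\begin{proof}
No irreducible factor of $q$ divides both $p_1$ and $p_2$. As in the proof of Theorem~\ref{thm:main}, some $k$-linear combination of $p_1,p_2\in L$ is therefore prime to $q$. Now apply Theorem~\ref{thm:key} and Proposition~\ref{prop:link}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ah} T. Ananyan and M. Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. 33 (2020), 291--309.

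\bibitem{bh} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{cgn} N. Chiarli, S. Greco and U. Nagel, \emph{Normal form for space curves in a double plane}, arXiv:math/0311536.

\bibitem{dn} R. Di Gennaro and U. Nagel, \emph{The equations of space curves on a quadric}, arXiv:math/0512300.

\bibitem{en1} B. Engheta, \emph{On the projective dimension and the unmixed part of three cubics}, J. Algebra 316 (2007), 715--734; arXiv:math/0611552.

\bibitem{en2} B. Engheta, \emph{Bound on the projective dimension of three cubics}, arXiv:0907.1703.

\bibitem{fossum} R. Fossum, \emph{The Divisor Class Group of a Krull Domain}, Springer, 1973.

\bibitem{ha1} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{ha2} R. Hartshorne, \emph{Generalized divisors on Gorenstein schemes}, K-Theory 8 (1994), 287--339.

\bibitem{hs} R. Hartshorne and E. Schlesinger, \emph{Curves in the double plane}, Comm. Algebra 28 (2000), 5655--5676; arXiv:math/9906209.

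\bibitem{mm} P. Mantero and J. McCullough, \emph{The projective dimension of three cubics is at most 5}, J. Pure Appl. Algebra 223 (2019), 1383--1410; arXiv:1801.08195.

\bibitem{peeva} I. Peeva and M. Stillman, \emph{Open problems on syzygies and Hilbert functions}, J. Commut. Algebra 1 (2009), 159--195.

\bibitem{ps} C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques I}, Invent. Math. 26 (1974), 271--302.

\end{thebibliography}

\end{document}
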